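\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ad}{\mathrm{Ad}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\DD}{\mathcal{D}}

\title{Pfister involutions of arbitrary index\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic two, a totally decomposable algebra with orthogonal involution of index $d$ is shown to be the tensor product of at most $d-1$ quaternion algebras with involution and the adjoint involution of a bilinear Pfister form.
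The bound is optimal for every $d$, and the possible values of the least number of nonsplit factors are determined for each degree and index.
The known criteria for total decomposability are also freed from the anisotropy hypothesis, and the orthogonal involutions which become adjoint to a Pfister form over all splitting fields are classified.
\end{abstract}

\section{Introduction}
Tensor products of quaternion algebras with involution are said to be {\it totally decomposable}, and they play the role of Pfister forms in the theory of involutions.
In characteristic not two, K. J. Becher \cite{becher} proved that a totally decomposable orthogonal involution is adjoint to a Pfister form if the algebra is split, and has a decomposition with a single nonsplit factor if the index is $2$.
Examples of A. S. Sivatski \cite{siv} and D. Barry \cite{barry} show that in index $4$ two nonsplit factors do not always suffice.
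It was asked in \cite{bayer} whether total decomposability can be detected over splitting fields, and a negative answer was given in \cite{qt}.

In characteristic two this question has a positive answer for anisotropic involutions, by the following result of A. Dolphin and A.-H. Nokhodkar.
\begin{thm}\label{known}
Let $\sigma$ be an anisotropic orthogonal involution on a central simple algebra $A$ of degree $2^n$ over a field $F$ of characteristic two.
Then the following conditions are equivalent.
\begin{itemize}
\item[(a)] $(A,\sigma)$ is totally decomposable.
\item[(b)] $(A,\sigma)$ becomes adjoint to a bilinear Pfister form over every splitting field of $A$.
\item[(c)] $\sigma$ is anisotropic or metabolic over every field extension of $F$.
\end{itemize}
\end{thm}
The implications (a)$\Rightarrow$(c)$\Rightarrow$(b) are in \cite{dolphin}.
The implication (c)$\Rightarrow$(a) is \cite[(4.6)]{nok}, and (b)$\Rightarrow$(a) was added in the published version of that paper.
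In \cite{noksep} it is further shown that the total decomposability of an anisotropic orthogonal involution descends along separable extensions.
Two restrictions remain in these results.
First, for isotropic involutions neither (b) nor (c) implies (a), see \cite[(9.4) and (5.5)]{dolphin}.
Second, the sharper conclusion that almost all the factors may be taken to be split is available only in index $1$ \cite{mn} and index $2$ \cite[(4.3)]{nok}.
The purpose of this paper is to remove both restrictions.

We first extend the results on split factors to every index.
Let $\nu(A,\sigma)$ be the least number of nonsplit factors in a decomposition of a totally decomposable algebra with orthogonal involution.
If $\deg A=2^n$ and $\ind A=2^r$, we prove in Theorem \ref{bound} that
\[r\leqslant\nu(A,\sigma)\leqslant\min(n,\,2^r-1).\]
In particular, $\nu(A,\sigma)$ is bounded in terms of the index alone.
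Theorem \ref{sharp} shows that every value in this range is attained, for all $n$ and $r$.
We then prove in Theorem \ref{main} that an arbitrary orthogonal involution of degree $2^n$ is totally decomposable if and only if it satisfies (b) and is either anisotropic or metabolic over $F$.
A single separable splitting field suffices here, and (c) has a similar extension.
Finally, Theorem \ref{class} describes all isotropic involutions satisfying (b).
It follows that (b) by itself implies (a) precisely when the algebra is split or its co-index is at most $2$.

Several of our tools come from earlier work.
The alternator subalgebra is due to Nokhodkar \cite{nokalt}, and the separation of a hermitian form into direct and alternating parts to Dolphin \cite{dolphin2}.
The use of the dimension and the Frobenius map of a Severi--Brauer variety is taken from M. Florence's bound on the symbol length \cite{florence}.
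The optimality of our bound rests on N. Karpenko's incompressibility theorem \cite{kar}.

\section{Preliminaries}
All fields have characteristic two, and all involutions are of the first kind.
For an involution $\sigma$ on a central simple $F$-algebra $A$, let $\sym(A,\sigma)$ be the space of symmetric elements and $\alt(A,\sigma)=\{x+\sigma(x)\mid x\in A\}$.
The involution is orthogonal if and only if $1\notin\alt(A,\sigma)$, and a tensor product of involutions is orthogonal if and only if each factor is \cite[(2.6), (2.23)]{knus}.
It is {\it isotropic} if $\sigma(x)x=0$ for some $x\neq0$, and {\it metabolic} if $\sigma(e)e=0$ for an idempotent $e$ with $2\dim eA=\dim A$.
The {\it co-index} of $A$ is $\deg A/\ind A$.

A field extension $K/F$, algebraic or not, is {\it separable} if the squares of $F$-linearly independent elements of $K$ are again $F$-linearly independent.
We write $F_s$ for a separable closure of $F$.
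A finite extension $L/F$ has {\it height one} if $L^2\subseteq F$; we allow $L=F$.
Then $[L:F]=2^n$ for some $n$, and a system of $n$ generators of $L/F$ is called a {\it $2$-basis}.

If $(Q,\sigma)$ is a quaternion algebra with orthogonal involution, then $\alt(Q,\sigma)=Fv$ with $v^2=a\in F^\times$.
If moreover $Q$ is split, then $\sigma$ is adjoint to the bilinear form $\langle1,a\rangle$, see \cite[(7.3), (7.4)]{knus}.
We write $\lla a_1,\dots,a_n\rra=\bigotimes_i\langle1,a_i\rangle$.
The quaternion algebra $[c,a)$ has generators $u,v$ with $u^2+u=c$, $v^2=a$ and $uv+vu=v$.
The involution fixing $u$ and $v$ is orthogonal, and its space of alternating elements is $Fv$.
We need the following two results.

\begin{thm}[{\cite[Ch. VII, Theorem 28]{albert}}]\label{albert}
A central simple $F$-algebra split by $F(\sqrt{a_1},\dots,\sqrt{a_m})$, where $a_i\in F^\times$, is Brauer-equivalent to $\bigotimes_{i=1}^m[c_i,a_i)$ for some $c_i\in F$.
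\end{thm}

\begin{thm}[{\cite[(6.2)]{dolphin}}]\label{dol}
A totally decomposable orthogonal involution is either anisotropic or metabolic.
\end{thm}

Let $D$ be the division algebra Brauer-equivalent to $A$ and let $\theta$ be an involution on $D$.
By \cite[(4.2)]{knus} we may write $(A,\sigma)=\ad(h)$.
This means that $A=\End_D(V)$ and that $\sigma$ is adjoint to a nonsingular hermitian form $h$ on the right $D$-space $V$.
The involution $\sigma$ is metabolic if and only if $h$ is, that is, if and only if $V$ has a totally isotropic subspace of half its dimension.
Such a subspace is called a {\it lagrangian}.
Define
\[\hat h:V\to D/\alt(D,\theta),\qquad \hat h(v)=h(v,v)+\alt(D,\theta).\]
This map is additive and $\hat h(vc)=\theta(c)\hat h(v)c$ for $c\in D$.
Hence its kernel $V_0$ is a subspace of $V$.
We call $h$ {\it alternating} if $V_0=V$.
A hermitian matrix has the form $N+\theta(N)^t$ if and only if its diagonal entries lie in $\alt(D,\theta)$.
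Therefore, for $y\in\sym(A,\sigma)$,
\begin{equation}\label{eqalt}
y\in\alt(A,\sigma)\iff h(v,yv)\in\alt(D,\theta)\text{ for all }v\in V.
\end{equation}
In particular, $\sigma$ is orthogonal if and only if $V_0\neq V$.

Suppose from now on that $\sigma$ is orthogonal.
As in \cite{nokalt}, set
\[S(A,\sigma)=\{x\in A\mid\sigma(x)x\in F\oplus\alt(A,\sigma)\},\]
and let $q_\sigma(x)\in F$ be the first component of $\sigma(x)x$ for $x\in S(A,\sigma)$.
By (\ref{eqalt}), for $x\in A$ and $\lambda\in F$ we have
\begin{equation}\label{eqS}
x\in S(A,\sigma)\text{ and }q_\sigma(x)=\lambda\iff\hat h(xv)=\lambda\hat h(v)\text{ for all }v\in V.
\end{equation}
Thus $S(A,\sigma)$ is a subalgebra, and $x\mapsto\sqrt{q_\sigma(x)}$ is an $F$-algebra homomorphism from $S(A,\sigma)$ to an algebraic closure of $F$.
Its kernel is $I(A,\sigma)=\Hom_D(V,V_0)$.
Its image is a field of height one over $F$, which we denote by $L(A,\sigma)$.

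\begin{defi}
The {\it rank} of $(A,\sigma)$ is
\[\rho(A,\sigma)=\frac{\dim_FA-\dim_FI(A,\sigma)}{\deg A}=\deg D\cdot\dim_D(V/V_0).\]
We say that $(A,\sigma)$ is {\it quasi-Pfister} if $[L(A,\sigma):F]=\rho(A,\sigma)$.
\end{defi}
If $\rho(A,\sigma)=\deg A$, then $V_0=0$ and $\sigma$ is anisotropic.
The converse holds when $A$ is split.
For algebraic extensions, the next result is \cite[(3.5)]{noksep}.

\begin{lem}\label{sep}
If $K/F$ is separable, then $S(A_K,\sigma_K)=S(A,\sigma)\otimes K$ and $I(A_K,\sigma_K)=I(A,\sigma)\otimes K$.
In particular, $(A,\sigma)$ and $(A,\sigma)_K$ have the same rank, and one of them is quasi-Pfister if and only if the other is.
\end{lem}

\begin{proof}
Write $x\in A_K$ as $\sum x_j\otimes k_j$, where the $k_j\in K$ are linearly independent over $F$.
Then $\sigma_K(x)x\equiv\sum\sigma(x_j)x_j\otimes k_j^2$ modulo $\alt(A,\sigma)\otimes K$.
Since the $k_j^2$ are linearly independent, $x$ lies in $S(A_K,\sigma_K)$ if and only if every $x_j$ lies in $S(A,\sigma)$.
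The same argument applies to $I$.
\end{proof}

\begin{lem}\label{split}
Let $(A,\sigma)=\ad(\bb)$ for a bilinear form $\bb$ on $V$, and set $\DD=\{\bb(v,v)\mid v\in V\}$.
Then $\rho(A,\sigma)=\dim_{F^2}\DD$.
Moreover, $(A,\sigma)$ is quasi-Pfister if and only if $\DD$ is a scalar multiple of a subfield of $F$.
\end{lem}

\begin{proof}
The map $v\mapsto\bb(v,v)$ induces a semilinear bijection $V/V_0\to\DD$, which gives the first claim.
By (\ref{eqS}), the field $L(A,\sigma)^2$ is contained in $\{\lambda\in F\mid\lambda\DD\subseteq\DD\}$.
Equality holds: if $\lambda\DD\subseteq\DD$, choose $x$ with $\bb(xe_i,xe_i)=\lambda\bb(e_i,e_i)$ on a basis $(e_i)$ of $V$, and apply (\ref{eqS}).
Hence $(A,\sigma)$ is quasi-Pfister if and only if $\DD$ is one-dimensional over this field.
\end{proof}

\begin{lem}\label{perp}
If $\sigma_K$ is metabolic for some separable extension $K/F$, then $0\neq V_0^\perp\subseteq V_0$.
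In particular, $\sigma$ is isotropic.
\end{lem}

\begin{proof}
For a right ideal $J$ set $J^\perp=\{x\mid\sigma(J)x=0\}$, so that $\Hom_D(V,U)^\perp=\Hom_D(V,U^\perp)$.
Let $I=I(A,\sigma)$.
By hypothesis $A_K$ has a right ideal $J$ with $J^\perp=J$, and Lemma \ref{sep} gives $J\subseteq I\otimes K$.
Hence $I^\perp\otimes K\subseteq J\subseteq I\otimes K$, which means that $V_0^\perp\subseteq V_0$.
Finally, $V_0^\perp\neq0$ because $V_0\neq V$.
\end{proof}

The next lemma restates results of \cite{dolphin} and \cite{nokalt} in our notation.

\begin{lem}\label{td}
Let $(A,\sigma)=\bigotimes_{i=1}^n(Q_i,\sigma_i)$ be totally decomposable, with $\alt(Q_i,\sigma_i)=Fv_i$ and $v_i^2=a_i$.
\begin{itemize}
\item[(1)] $(A,\sigma)$ is quasi-Pfister and $L(A,\sigma)=F(\sqrt{a_1},\dots,\sqrt{a_n})$.
\item[(2)] If $\sigma$ is anisotropic, then $I(A,\sigma)=0$ and $S(A,\sigma)=F[v_1,\dots,v_n]$.
Thus $S(A,\sigma)\simeq L(A,\sigma)$ is a field of degree $2^n$ contained in $\sym(A,\sigma)$.
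\end{itemize}
\end{lem}

\begin{proof}
(1) Over $F_s$ the involution is adjoint to $\lla a_1,\dots,a_n\rra$, whose set of values is the field $F_s^2(a_1,\dots,a_n)$.
By Lemmas \ref{sep} and \ref{split}, $(A,\sigma)$ is quasi-Pfister of rank at most $[F(\sqrt{a_1},\dots,\sqrt{a_n}):F]$.
The claim follows, since $v_i\in S(A,\sigma)$ and $q_\sigma(v_i)=a_i$.

(2) By Lemma \ref{perp} and Theorem \ref{dol}, $\sigma$ stays anisotropic over $F_s$.
Hence $\rho(A,\sigma)=2^n$ and $I(A,\sigma)=0$.
By (1), $S(A,\sigma)$ has dimension $2^n$, as does its subalgebra $F[v_1,\dots,v_n]$.
\end{proof}

\section{Symmetric subfields}
In this section we construct decompositions adapted to a given splitting subfield, first in the anisotropic and then in the metabolic case.
The {\it nontrivial monomials} of a $2$-basis $v_1,\dots,v_n$ are the products $\prod_{i\in J}v_i$ with $J\neq\emptyset$.

\begin{lem}\label{basis}
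Let $L/F$ be an extension of height one and degree $2^n$, let $M$ be an intermediate field of degree $2^m$, and let $H\subseteq L$ be a hyperplane with $1\notin H$.
Then $L/F$ has a $2$-basis $v_1,\dots,v_n$ such that $M=F(v_1,\dots,v_m)$ and $H$ is spanned by the nontrivial monomials.
\end{lem}

\begin{proof}
Let $s:L\to F$ be the linear form with kernel $H$ and $s(1)=1$.
Choose a chain of quadratic extensions $F=L_0\subset\dots\subset L_n=L$ with $L_m=M$.
The bilinear form $(x,y)\mapsto s(xy)$ is nonsingular on each $L_i$, since $s(xx^{-1})=1$.
Choose a nonzero $v_i\in L_i$ orthogonal to $L_{i-1}$.
Then $v_i\notin L_{i-1}$, so $L_i=L_{i-1}(v_i)$.
As $v_iL_{i-1}\subseteq H$ for every $i$, all nontrivial monomials lie in $H$.
\end{proof}

\begin{lem}\label{model}
Let $A$ be a central simple $F$-algebra of degree $2^n$ and let $L\subseteq A$ be a subfield of height one and degree $2^n$, with $2$-basis $v_1,\dots,v_n$.
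Suppose that $F(v_1,\dots,v_m)$ splits $A$, which is automatic for $m=n$.
Then there is an orthogonal involution $\tau$ on $A$ and a decomposition $(A,\tau)=\bigotimes_{i=1}^n(Q_i,\tau_i)$ such that $\alt(Q_i,\tau_i)=Fv_i$ for all $i$ and $Q_i$ is split for $i>m$.
Moreover, $L\subseteq\sym(A,\tau)$, and $L\cap\alt(A,\tau)$ is spanned by the nontrivial monomials.
\end{lem}

\begin{proof}
By Theorem \ref{albert} and a comparison of degrees, $A\simeq\bigotimes_{i=1}^n[c_i,v_i^2)$ with $c_i=0$ for $i>m$.
By the Skolem--Noether theorem we may assume that $v_i$ is the standard generator $v$ of the $i$th factor.
Let $\tau_i$ be the involution fixing the two standard generators.
A nontrivial monomial is the product of an alternating element of one factor and symmetric elements of the others, so it is alternating.
The last claim follows because $1\notin\alt(A,\tau)$.
\end{proof}

The following result refines \cite[(4.6)]{mn2} and \cite[(3.4)]{nok} in the case of fields.

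\begin{prop}\label{adapt}
Let $(A,\sigma)$ be an algebra of degree $2^n$ with orthogonal involution, and let $L\subseteq\sym(A,\sigma)$ be a subfield of height one and degree $2^n$.
Then $(A,\sigma)$ is totally decomposable.
If a subfield $M\subseteq L$ of degree $2^m$ over $F$ splits $A$, then
\[\textstyle(A,\sigma)\simeq\bigotimes_{i=1}^m(Q_i,\sigma_i)\otimes\ad(\pi)\]
for some quaternion algebras with involution $(Q_i,\sigma_i)$ and an $(n-m)$-fold bilinear Pfister form $\pi$.
\end{prop}

\begin{proof}
Since $L$ splits $A$, it is enough to prove the last claim.
Let $\tau$ be any involution given by Lemma \ref{model}.
Then $\sigma=\Int(\ell)\circ\tau$ for a unit $\ell\in A$.
Both involutions fix $L$ elementwise, so $\ell$ centralizes $L$ and therefore lies in $L$.
It follows that $\alt(A,\sigma)=\ell\alt(A,\tau)$, whence
\begin{equation}\label{eqH}
H:=L\cap\alt(A,\sigma)=\ell\,(L\cap\alt(A,\tau)).
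\end{equation}
Thus $H$ is a hyperplane of $L$, and $1\notin H$ because $\sigma$ is orthogonal.

Now choose a $2$-basis as in Lemma \ref{basis}, and let $\tau$ be the involution given by Lemma \ref{model} for this basis and this $m$.
For this $\tau$, equation (\ref{eqH}) reads $H=\ell H$.
If $s$ is a linear form with kernel $H$, there is therefore $c\in F$ with $s(\ell x)=cs(x)$ for all $x\in L$.
So $(\ell+c)L\subseteq H$, which forces $\ell=c$.
Hence $\sigma=\tau$, and the product of the last $n-m$ factors is adjoint to $\lla v_{m+1}^2,\dots,v_n^2\rra$.
\end{proof}

The next lemma is the hermitian version of the classification of metabolic bilinear forms by their values.

\begin{lem}\label{met}
Two metabolic hermitian spaces $(V,h)$ and $(V',h')$ of the same dimension over $(D,\theta)$ are isometric if $\hat h(V)=\hat h'(V')$.
\end{lem}

\begin{proof}
Let $U\subseteq V_0$ and $U'\subseteq V_0'$ be lagrangians.
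Choose a basis $f_1,\dots,f_k$ of a complement of $U$ such that $f_1,\dots,f_j$ map to a basis of $V/V_0$ and $f_{j+1},\dots,f_k\in V_0$.
For $i\leqslant j$ choose $f_i'\in V'$ with $\hat h'(f_i')=\hat h(f_i)$.
Since $\hat h'(\sum f_i'c_i)=\hat h(\sum f_ic_i)$ for all $c_1,\dots,c_j\in D$, these vectors map to a basis of $V'/V_0'$.
Complete them by vectors $f'_{j+1},\dots,f'_k\in V_0'$ to a basis of a complement of $U'$.
Let $(e_i)$ and $(e_i')$ be the bases of $U$ and $U'$ dual to $(f_i)$ and $(f_i')$.

The sum of the Gram matrices of $(f_i)$ and $(f_i')$ is hermitian, with diagonal entries in $\alt(D,\theta)$.
Write it as $N+\theta(N)^t$.
After replacing $f_l$ by $f_l+\sum_ie_iN_{il}$, the bases $(e_i,f_i)$ and $(e_i',f_i')$ have the same Gram matrix.
\end{proof}

\begin{prop}\label{core}
Let $(A,\sigma)=\ad(h)$ be quasi-Pfister of rank $2^k$.
Then there is a hermitian space $(W,g)$ over $(D,\theta)$ with $\hat g(W)=\hat h(V)$ such that $\ad(g)$ has degree $2^k$, is orthogonal, and contains a subfield of symmetric elements isomorphic to $L(A,\sigma)$.
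In particular, $\ad(g)$ is totally decomposable and anisotropic.
\end{prop}

\begin{proof}
Let $W$ be a complement of $V_0$ in $V$, and let $B=\End_D(W)$.
Then $\deg B=2^k$ and $\hat h(W)=\hat h(V)$.
By (\ref{eqS}), $S(A,\sigma)$ preserves $V_0$ and acts on $V/V_0\simeq W$ with kernel $I(A,\sigma)$.
This identifies $L=L(A,\sigma)$ with a subfield of $B$ such that
\[\hat h(\ell w)=\ell^2\hat h(w)\quad\text{for }\ell\in L,\ w\in W.\]
Since $[L:F]=2^k$, Lemma \ref{model} gives an orthogonal involution $\tau$ on $B$ which fixes $L$ elementwise.
Write $(B,\tau)=\ad(g)$.
There is $y\in\sym(B,\tau)$ with $h(w,w')=g(w,yw')$ on $W$.
By (\ref{eqalt}),
\begin{equation}\label{eqy}
\ell y\ell+\ell^2y\in\alt(B,\tau)\quad\text{for all }\ell\in L.
\end{equation}

We claim that $y\in F\oplus\alt(B,\tau)$.
Modulo alternating elements, the left side of (\ref{eqy}) is additive and homogeneous of degree $2$ in $\ell$.
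Hence (\ref{eqy}) persists over $F_s$.
As $L\otimes F_s$ is a field, we may assume for the claim that $(B,\tau)=\ad(\bb)$ for a bilinear space $(U,\bb)$.
Then $U=Lu_0$ for any nonzero $u_0\in U$, and
\[\bb(\ell u_0,\ell u_0)=\ell^2\bb(u_0,u_0),\qquad\bb(\ell u_0,y\ell u_0)=\ell^2\bb(u_0,yu_0).\]
Since $\bb$ is not alternating, $\bb(u_0,u_0)\neq0$.
With $c=\bb(u_0,yu_0)/\bb(u_0,u_0)$ we get $\bb(u,(y+c)u)=0$ for all $u\in U$.
So $y+c$ is alternating, and the claim is proved.

It follows that $\hat h|_W=c\hat g$ for some $c\in F$, and $c\neq0$ because $\hat h|_W\neq0$.
The form $cg$ has the required properties.
Finally, $(B,\tau)$ is totally decomposable by construction, and it has rank $2^k$ by Lemma \ref{td} (1).
Hence it is anisotropic.
\end{proof}

\begin{cor}\label{metdec}
Let $(A,\sigma)$ be metabolic and quasi-Pfister, of degree $2^n$ and rank $2^k$.
Then $(A,\sigma)\simeq\ad(g)\otimes\ad(\lla1,\dots,1\rra)$, where $g$ is as in Proposition \ref{core} and the Pfister form is $(n-k)$-fold.
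In particular, $(A,\sigma)$ is totally decomposable.
\end{cor}

\begin{proof}
We have $k<n$, since $V_0$ contains a lagrangian.
The form $g\perp g$ is metabolic, with the diagonal as a lagrangian.
Hence the orthogonal sum of $2^{n-k}$ copies of $g$ is metabolic, and it is isometric to $h$ by Lemma \ref{met}.
\end{proof}

\section{Split factors}
\begin{defi}
For a totally decomposable algebra with orthogonal involution $(A,\sigma)$, let $\nu(A,\sigma)$ be the least number of division algebras among the $Q_i$, taken over all decompositions $(A,\sigma)\simeq\bigotimes_i(Q_i,\sigma_i)$ into quaternion algebras with involution.
\end{defi}

\begin{prop}\label{formula}
If $(A,\sigma)$ is totally decomposable, then $2^{\nu(A,\sigma)}$ is the least degree over $F$ of a subfield of $L(A,\sigma)$ which contains $F$ and splits $A$.
\end{prop}

\begin{proof}
Consider a decomposition in which $Q_i$ is split for $i>m$.
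In the notation of Lemma \ref{td}, the subfield $F(\sqrt{a_1},\dots,\sqrt{a_m})$ of $L(A,\sigma)$ splits $A$ and has degree at most $2^m$.

Conversely, let $M\subseteq L(A,\sigma)$ be a splitting field of degree $2^m$.
If $\sigma$ is anisotropic, then Lemma \ref{td} (2) and Proposition \ref{adapt} give $\nu(A,\sigma)\leqslant m$.
Otherwise $\sigma$ is metabolic by Theorem \ref{dol}, and it is quasi-Pfister by Lemma \ref{td} (1).
We then use Corollary \ref{metdec} and apply Proposition \ref{adapt} to $\ad(g)$, whose underlying algebra is Brauer-equivalent to $A$.
\end{proof}

The following lemma extends \cite[(3.5)]{nok} from quaternion algebras to all indices.
Its proof is modelled on \cite{florence}.

\begin{lem}\label{sub}
Let $A$ be a central simple $F$-algebra of index $d$, split by an extension $L/F$ of height one.
Then $A$ is split by an intermediate field of degree at most $2^{d-1}$.
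\end{lem}

\begin{proof}
Let $X$ be the Severi--Brauer variety of the division algebra Brauer-equivalent to $A$.
It is smooth of dimension $d-1$, and there is an $F$-morphism $\Spec L\to X$.
Let $x$ be its image and $M\subseteq L$ the residue field of $x$.
Then $M$ splits $A$, because $X(M)\neq\emptyset$.
Write $[M:F]=2^m$.
Since $M/F$ has height one, the module of differentials $\Omega_{M/F}$ has dimension $m$ over $M$.
It is a quotient of the fibre of $\Omega_{X/F}$ at $x$, so $m\leqslant d-1$.
\end{proof}

\begin{thm}\label{bound}
Let $(A,\sigma)$ be a totally decomposable algebra with orthogonal involution of degree $2^n$ and index $d=2^r$.
Then
\[r\leqslant\nu(A,\sigma)\leqslant\min(n,\,d-1).\]
In particular, $(A,\sigma)$ is the tensor product of at most $d-1$ quaternion algebras with involution and $\ad(\pi)$, for some bilinear Pfister form $\pi$.
\end{thm}

\begin{proof}
The inequalities $r\leqslant\nu(A,\sigma)\leqslant n$ are clear.
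The bound $d-1$ follows from Proposition \ref{formula} and Lemma \ref{sub}.
The product of the split factors in any decomposition is adjoint to a bilinear Pfister form.
\end{proof}

For $d=1$ this is the Pfister Factor Theorem of \cite{mn}, and for $d=2$ it is \cite[(3.6)]{nok}.

\section{Minimal splitting fields}
We now show that Theorem \ref{bound} cannot be improved.
An extension $L/F$ of height one is called a {\it minimal splitting field} of an $F$-algebra if it splits the algebra and no proper intermediate field does.

The next lemma is a special case of Karpenko's theorem \cite{kar}.
We include a proof, to make clear that it holds in characteristic two.

\begin{lem}\label{incomp}
Let $D$ be a central division algebra of exponent $2$ and degree $d$ over a field $k$, and let $X$ be its Severi--Brauer variety.
Then every rational map $f:X\dashrightarrow X$ is dominant and has odd degree.
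\end{lem}

\begin{proof}
Identify $X_{k_s}$ with $\mathbb{P}^{d-1}$.
Since $D$ has exponent $2$, the line bundles $\mathcal{O}(2)$ on $X_{k_s}$ and $\mathcal{O}(1,1)$ on $(X\times X)_{k_s}$ are defined over $k$.

We first show that $Z_{k_s}$ has even degree for every closed subvariety $Z\subsetneq X$.
Let $P$ be its Hilbert polynomial and let $e=\dim Z+1$, so that $0<e<d$.
The tautological bundle $\mathcal{I}$ on $X$ is a sheaf of $D$-modules which becomes $\mathcal{O}(-1)^{\oplus d}$ over $k_s$.
For large odd $t$, the sections of $\mathcal{I}(t+1)$ over $Z$ form a $D$-space of dimension $dP(t)$ over $k$.
Hence $d$ divides $P(t)$.
For large $t_0$ write
\[\sum_{t\geqslant t_0}P(t)\xi^t=\frac{G(\xi)}{(1-\xi)^e},\qquad G\in\mathbb{Z}[\xi],\quad G(1)=\deg Z_{k_s}.\]
Modulo $2d$ this series is invariant under $\xi\mapsto-\xi$.
Therefore
\[G(\xi)(1+\xi)^e\equiv G(-\xi)(1-\xi)^e\pmod{2d}.\]
Set $y=1-\xi$.
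If $G(1)$ were odd, then $G(\xi)$ would be a unit of $(\mathbb{Z}/2d\mathbb{Z})[[y]]$, and $y^e$ would divide $(2-y)^e$ in this ring.
The coefficient of $y^{e-1}$ would then give $2d\mid2e$, which is impossible.

Now let $\Gamma\subseteq X\times X$ be the closure of the graph of $f$.
Over $k_s$ write $[\Gamma]=\sum_{i=0}^{d-1}\gamma_i\eta_1^i\eta_2^{d-1-i}$, where $\eta_1,\eta_2$ are the hyperplane classes.
Then $\gamma_0=1$, while $\gamma_{d-1}$ is the degree of $f$ if $f$ is dominant and is $0$ otherwise.
For $1\leqslant j\leqslant d-1$, the push-forward of $[\Gamma](\eta_1+\eta_2)^j$ to the first factor is a class of codimension $j$ defined over $k$.
Its degree $\sum_{i=0}^j\binom{j}{i}\gamma_i$ is even by the first step.
As $\sum_{i<j}\binom{j}{i}=2^j-1$, induction on $j$ shows that every $\gamma_j$ is odd.
\end{proof}

\begin{prop}\label{frob}
In the notation of Lemma \ref{incomp}, let $L=k(X)$.
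For every $m$ with $d/2\leqslant m\leqslant d-1$ there is a field $F$ with $kL^2\subseteq F\subseteq L$ and $[L:F]=2^m$.
For any such $F$, the algebra $D_F$ is a division algebra and $L$ is a minimal splitting field of it.
\end{prop}

\begin{proof}
Since $L/k$ is separably generated of transcendence degree $d-1$, we have $[L:kL^2]=2^{d-1}$.
This gives the first claim.
The field $L$ splits $D$.
Suppose that $M$ splits $D$, where $F\subseteq M\subseteq L$.
Then there is a $k$-morphism $\Spec M\to X$, and the composite $\Spec L\to\Spec M\to X$ is a rational map $f:X\dashrightarrow X$.
By Lemma \ref{incomp}, $f$ is dominant and $[L:f^*L]$ is odd.
But $f^*L\subseteq M$ and $[L:M]$ is a power of $2$, so $M=L$.
Thus $L$ is minimal.
Lemma \ref{sub} now gives $\ind D_F\geqslant m+1>d/2$, whence $\ind D_F=d$.
\end{proof}

\begin{rem}
The field $kL^2$ is the function field of the Frobenius twist of $X$, which is a projective space because $D$ has exponent $2$ (see \cite{florence}).
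So for every division algebra of exponent $2$, the bound of Lemma \ref{sub} is attained after a purely transcendental extension.
\end{rem}

To reach the values $m<d/2$ we need a criterion for minimality.
We write $[u,\ell]=u\ell+\ell u$.

\begin{lem}\label{nil}
Let $A$ be a central simple $F$-algebra and $L\subseteq A$ a subfield of height one with $[L:F]=\deg A$.
Then $L$ is a minimal splitting field of $A$ if and only if $u^2\neq0$ for every nonzero $u\in A$ with $[u,L]\subseteq L$.
\end{lem}

\begin{proof}
Note that $L$ is its own centralizer.
If $L$ is not minimal, then $A$ is split by an intermediate field $M$ with $[L:M]=2$.
The centralizer of $M$ in $A$ is then a split quaternion $M$-algebra, so it contains an element $u\neq0$ with $u^2=0$.
For $\ell\in L\setminus M$, the element $[u,\ell]$ commutes with $M$.
It also commutes with $\ell$, since $[[u,\ell],\ell]=[u,\ell^2]=0$.
Hence $[u,L]\subseteq L$.

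Conversely, suppose that $u\neq0$, $u^2=0$ and $[u,L]\subseteq L$.
As $u\notin L$, the map $\delta=[u,\cdot\,]$ is a nonzero $F$-derivation of $L$, and $\delta^2=0$.
Let $M$ be its kernel.
Choose $v\in L$ with $\delta(v)\neq0$ and set $w=v/\delta(v)$, so that $\delta(w)=1$.
Every $\ell\in L$ equals $\delta(\ell w)+\delta(\ell)w$, which shows that $[L:M]=2$.
The centralizer of $M$ is a quaternion $M$-algebra Brauer-equivalent to $A_M$, and it contains the nilpotent element $u$.
Hence $M$ splits $A$.
\end{proof}

\begin{lem}\label{step}
Suppose that a central division $F$-algebra $D$ has a minimal splitting field $L$ of degree $2^m$.
Let $F_1=F(s,t)$, where $s,t$ are indeterminates, and let $Q=[st,t)$ over $F_1$.
Then $D\otimes_FQ$ is a division algebra with a minimal splitting field of degree $2^{m+1}$.
\end{lem}

\begin{proof}
Let $R$ be the Weyl algebra over $F$, with generators $y,z$ and the relation $yz+zy=1$.
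Its centre is $F[s,t]$, where $s=y^2$ and $t=z^2$.
We have $Q=R\otimes_{F[s,t]}F_1$, with standard generators $yz$ and $z$.
The monomials $y^iz^j$ form a basis of $R$, and we order them first by total degree and then by $i$.
The product of $y^iz^j$ and $y^{i'}z^{j'}$ is $y^{i+i'}z^{j+j'}$ plus terms of smaller degree.
Hence, for any $F$-algebra $C$, the product of two elements of $C\otimes_FR$ is nonzero whenever the product of their leading coefficients is nonzero.
In particular, $D\otimes_FQ$ is a division algebra.

Let $A$ be the algebra of degree $2^m$ which is Brauer-equivalent to $D$ and contains $L$.
Then $L_1=L\otimes_FF_1(z)$ is a subfield of $A\otimes_FQ$ of height one and degree $2^{m+1}$ over $F_1$.
Let $u\in A\otimes_FQ$ be nonzero with $[u,L_1]\subseteq L_1$.
After clearing denominators, $u=\sum u_{ij}\otimes y^iz^j$ with $u_{ij}\in A$.
For $\ell\in L$ we have
\[\textstyle\sum[u_{ij},\ell]\otimes y^iz^j=[u,\ell\otimes1]\in L_1\subseteq L\otimes_FQ,\]
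so $[u_{ij},L]\subseteq L$ for all $i,j$.
By Lemma \ref{nil} the leading coefficient of $u$ has nonzero square, and therefore $u^2\neq0$.
Applying Lemma \ref{nil} again, we conclude that $L_1$ is minimal.
\end{proof}

The last step of the next proof, which adjoins a generic split factor, follows an idea used in \cite{barry} in characteristic not two.

\begin{thm}\label{sharp}
Let $n,r,m$ be integers with $0\leqslant r\leqslant m\leqslant\min(n,2^r-1)$.
Then over some field of characteristic two there is a totally decomposable algebra with anisotropic orthogonal involution $(A,\sigma)$ such that
\[\deg A=2^n,\qquad\ind A=2^r,\qquad\nu(A,\sigma)=m.\]
\end{thm}

\begin{proof}
We first show, by induction on $r$, that some division algebra $D$ of degree $2^r$ has a minimal splitting field $L/F$ of degree $2^m$.
For $r=0$ take $D=L=F$.
Let $r\geqslant1$.
If $m<2^{r-1}$, apply Lemma \ref{step} to an example for the pair $(r-1,m-1)$.
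If $m\geqslant2^{r-1}$, apply Proposition \ref{frob} to a division algebra of degree $2^r$ and exponent $2$.
Such an algebra is obtained from a field by $r$ applications of Lemma \ref{step}.

Let $A$ be the algebra of degree $2^m$ which is Brauer-equivalent to $D$ and contains $L$, and let $\sigma$ be an involution on $A$ given by Lemma \ref{model}.
By Lemma \ref{td} (1) we have $L(A,\sigma)\simeq L$ and $\rho(A,\sigma)=2^m$, so $\sigma$ is anisotropic.
Proposition \ref{formula} gives $\nu(A,\sigma)=m$.
This settles the case $n=m$.

Now let $(A,\sigma)$ be an example for $(n,r,m)$ and set $L=L(A,\sigma)$.
We show that
\[(A',\sigma')=(A,\sigma)_{F(t)}\otimes\ad(\langle1,t\rangle)\]
is an example for $(n+1,r,m)$.
The index is unchanged.
We have $L(A',\sigma')=L(\sqrt t)$, which has degree $2^{n+1}$ over $F(t)$, so $\sigma'$ is anisotropic.
Clearly $\nu(A',\sigma')\leqslant m$.
Suppose that $M$ splits $A'$, where $F(t)\subseteq M\subseteq L(\sqrt t)$.
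The restriction to $M$ of the $\sqrt t$-adic valuation has a residue field $\overline M$ with $F\subseteq\overline M\subseteq L$ and $[\overline M:F]\leqslant[M:F(t)]$.
The Severi--Brauer variety of $A$ is proper and has an $M$-point, so it has an $\overline M$-point.
By Proposition \ref{formula}, $[\overline M:F]\geqslant2^m$, and hence $\nu(A',\sigma')\geqslant m$.
\end{proof}

\begin{cor}
Fix a degree $2^n$ and an index $2^r\leqslant2^n$, and consider totally decomposable orthogonal involutions over all fields of characteristic two.
\begin{itemize}
\item[(1)] They all have the form $(D,\tau)\otimes\ad(\pi)$, with $(D,\tau)$ a totally decomposable division algebra with involution and $\pi$ a bilinear Pfister form, if and only if $r\leqslant1$ or $r=n$.
\item[(2)] They all have a decomposition with at least one split factor if and only if $n\geqslant2^r$.
\end{itemize}
\end{cor}

\begin{proof}
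The two properties mean that $\nu=r$ and that $\nu<n$, respectively.
Apply Theorems \ref{bound} and \ref{sharp}.
\end{proof}

\section{Orthogonal Pfister involutions}
We can now extend Theorem \ref{known} and \cite[(4.3)]{nok} to all orthogonal involutions of $2$-power degree.

\begin{thm}\label{main}
Let $\sigma$ be an orthogonal involution on a central simple $F$-algebra $A$ of degree $2^n$ and index $d$.
Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] $(A,\sigma)$ is totally decomposable.
\item[(2)] $(A,\sigma)\simeq\bigotimes_{i=1}^m(Q_i,\sigma_i)\otimes\ad(\pi)$, where $m\leqslant d-1$, the $Q_i$ are quaternion algebras and $\pi$ is a bilinear Pfister form.
\item[(3)] $\sigma$ is anisotropic or metabolic, and $(A,\sigma)$ becomes adjoint to a bilinear Pfister form over every splitting field of $A$.
\item[(4)] $\sigma$ is anisotropic or metabolic, and $(A,\sigma)_K$ is totally decomposable for some separable extension $K/F$.
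\item[(5)] For every field extension $K/F$, the involution $\sigma_K$ is anisotropic or metabolic, and its rank is a power of $2$.
\end{itemize}
For no value of $d$ can the bound in {\rm(2)} be lowered.
\end{thm}

\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{bound}, and the final claim follows from Theorem \ref{sharp}.
Suppose that (1) holds.
Then Theorem \ref{dol}, together with Theorem \ref{bound} over a splitting field, gives (3).
Theorem \ref{dol} and Lemma \ref{td} (1) give (5).
For $(3)\Rightarrow(4)$ take $K=F_s$.

$(4)\Rightarrow(1)$.
By Lemmas \ref{td} (1) and \ref{sep}, $(A,\sigma)$ is quasi-Pfister.
If $\sigma$ is metabolic, Corollary \ref{metdec} applies.
If $\sigma$ is anisotropic, we argue as in \cite{noksep}.
By Lemma \ref{perp} and Theorem \ref{dol}, $\sigma_K$ is anisotropic.
Lemmas \ref{td} (2) and \ref{sep} then show that $I(A,\sigma)=0$ and that $S(A,\sigma)$ is a $2^n$-dimensional subalgebra of $\sym(A,\sigma)$.
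Since $S(A,\sigma)\simeq L(A,\sigma)$ is a field of height one, Proposition \ref{adapt} applies.

$(5)\Rightarrow(1)$.
If $\sigma$ is anisotropic, this is Theorem \ref{known}.
Suppose that $\sigma$ is metabolic.
By Corollary \ref{metdec} and Lemma \ref{sep}, it is enough to show that $(A,\sigma)_K$ is quasi-Pfister for $K=F_s$.
Write $(A,\sigma)_K=\ad(\bb)$, and scale $\bb$ so that its set of values $\DD$ contains $1$.
By Lemma \ref{split}, $\rho=\dim_{K^2}\DD$ is a power of $2$.
Let $a\in\DD\setminus K^2$.
Over $K(\sqrt a)$ the set of values of $\bb$ is $\DD+a\DD$.
By (5), its dimension over $K^2(a)$ is a power of $2$, and hence so is its dimension over $K^2$.
The latter is at least $\rho$, and it is less than $2\rho$ because $a\in\DD\cap a\DD$.
Therefore $a\DD\subseteq\DD$.
Thus $\DD$ is a ring of finite dimension over $K^2$, hence a subfield of $K$, and Lemma \ref{split} completes the proof.
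\end{proof}

It remains to describe the involutions which satisfy condition (b) of Theorem \ref{known} and nothing more.
The anisotropic ones are totally decomposable, and the others are given by the next result.

\begin{thm}\label{class}
Let $(A,\sigma)=\ad(h)$ be an algebra of degree $2^n$ with isotropic orthogonal involution.
Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] $(A,\sigma)$ becomes adjoint to a bilinear Pfister form over every splitting field of $A$.
\item[(2)] $(A,\sigma)_K$ is totally decomposable for some separable extension $K/F$.
\item[(3)] $h\simeq g\perp g\perp h_0$, where $\ad(g)$ is totally decomposable, orthogonal and anisotropic, and $h_0$ is alternating (possibly of dimension zero).
\end{itemize}
In this case, $(A,\sigma)$ is totally decomposable if and only if $h_0$ is hyperbolic.
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$ take $K=F_s$.

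$(2)\Rightarrow(3)$.
By Theorem \ref{dol}, $\sigma_K$ is metabolic, so $V_0^\perp\subseteq V_0$ by Lemma \ref{perp}.
Let $V_2$ be a complement of $V_0^\perp$ in $V_0$.
The form $h_0=h|_{V_2}$ is nonsingular and alternating.
The space $V_1=V_2^\perp$ has dimension $2\dim(V/V_0)$ and contains $V_0^\perp$ as a lagrangian.
Also $\hat h(V_1)=\hat h(V)$.
By Lemmas \ref{td} (1) and \ref{sep}, $(A,\sigma)$ is quasi-Pfister.
If $g$ is the form given by Proposition \ref{core}, then $h|_{V_1}\simeq g\perp g$ by Lemma \ref{met}.

$(3)\Rightarrow(1)$.
Since $\dim_DV$ is a power of $2$ and is at least $2$, the dimension of $h_0$ is even.
Let $h'$ be obtained from $h$ by replacing $h_0$ with the hyperbolic form of the same dimension.
By Lemma \ref{met}, $h'$ is an orthogonal sum of $2^j$ copies of $g$ for some $j\geqslant1$, so $\ad(h')$ is totally decomposable.
The adjoint involution of $h_0$ is symplectic, so $h_0$ becomes hyperbolic over any splitting field $K$.
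Hence $(A,\sigma)_K\simeq\ad(h')_K$, and (1) follows from Theorem \ref{main}.

If $h_0$ is hyperbolic, then $h\simeq h'$ and $(A,\sigma)$ is totally decomposable.
Conversely, suppose that $(A,\sigma)$ is totally decomposable, so that $h$ has a lagrangian $U$.
Write $V=W\oplus W\oplus V_2$ according to (3), and let $\Delta$ be the diagonal of $W\oplus W$.
By Lemma \ref{td} (2) the map $\hat g$ is injective, so $V_0=\Delta\oplus V_2$ and $V_0^\perp=\Delta$.
From $U\subseteq V_0$ we get $\Delta\subseteq U$, and hence $U\cap V_2$ is a lagrangian of $h_0$.
By Lemma \ref{met}, $h_0$ is hyperbolic.
\end{proof}

We end by locating the failure of (b)$\Rightarrow$(a) observed in \cite[(9.4)]{dolphin}.

\begin{cor}
Fix a degree $2^n$ and an index $2^r\leqslant2^n$.
Condition {\rm(b)} of Theorem \ref{known} implies total decomposability, for all orthogonal involutions of this degree and index over all fields of characteristic two, if and only if $r=0$ or $n\leqslant r+1$.
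\end{cor}

\begin{proof}
The case $r=0$ is trivial, and anisotropic involutions are covered by Theorem \ref{known}.
If $n\leqslant r+1$ and $\sigma$ is isotropic, then $\dim_DV=2$.
In Theorem \ref{class} we then have $h_0=0$, so $(A,\sigma)$ is totally decomposable.

Suppose that $r\geqslant1$ and $n\geqslant r+2$.
By Theorem \ref{sharp} there is a totally decomposable division algebra with orthogonal involution $(D,\theta)$ of degree $2^r$ over some field $k$.
Let $a\in\alt(D,\theta)$ be nonzero.
Over $(D,\theta)_{k(t)}$ the alternating form $\langle a,ta\rangle$ is anisotropic, as one sees by comparing degrees in $t$.
Let $h_0$ be its sum with a hyperbolic form of dimension $2^{n-r}-4$.
By Witt cancellation for alternating hermitian forms, $h_0$ is not hyperbolic.
Theorem \ref{class} shows that $\ad(\langle1,1\rangle\perp h_0)$ satisfies (b) but is not totally decomposable.
\end{proof}

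\end{document}
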